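\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbC}{{\mathbb C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title[Inhomogeneity of the Calkin algebra]{Two weighted shifts and the inhomogeneity of the Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the theorems of Farah and Hirshberg that neither the Calkin algebra nor its group of index zero unitaries is countably homogeneous. One explicit example settles both cases, and it is verified using only continuous functional calculus and the additivity of the Fredholm index.
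\end{abstract}
\maketitle

Two questions about the Calkin algebra $Q$ of a separable Hilbert space go back to Brown, Douglas and Fillmore (\cite[Remark~1.6 (ii)]{BDF}): can an automorphism of $Q$ be outer, and can it reverse the Fredholm index? The first cannot be decided in ZFC (\cite{PW} and \cite{Fa:All}). The second led to the study of $Q$ as a structure of continuous logic, in the hope of building such an automorphism from the Continuum Hypothesis by a back-and-forth argument (\cite[\S 6.3]{FHS} and \cite[\S 7.1]{Fa:Logic}).

Farah and Hirshberg showed that the homogeneity needed for this argument fails, both in $Q$ and in the group $U_0(Q)$ of its unitaries of index zero (\cite[Theorems~1 and~2]{FH}; see also the survey \cite{FGVV}). The purpose of this note is to give a short proof of their two theorems, in the following form. The terminology is recalled below.

\begin{theorem}\label{T1}
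Countable homogeneity fails in $Q$. A witness is a quantifier-free type in one variable over one parameter.
\end{theorem}

\begin{theorem}\label{T2}
Countable homogeneity fails in the metric group $U_0(Q)$. A witness is a quantifier-free type in one variable over two parameters.
\end{theorem}

The proofs in \cite{FH} distinguish two copies of the CAR algebra $M_{2^\infty}$ in $Q$ by asking whether the Cuntz algebra $\cO_2$ embeds unitally in the relative commutant. They rely on Voiculescu's theorem, the Choi--Effros lifting theorem and the nontriviality of the weak $\Ext$ group of $M_{2^\infty}$. For $U_0(Q)$ they also use a presentation of $\cO_2$ by unitaries, and infinitely many parameters. We use none of these. We ask instead whether an element is unitarily equivalent to its negative. After exponentiation this is already a question about groups.

The underlying phenomenon, that approximate unitary equivalence in $Q$ does not imply unitary equivalence, is known. Its use in model theory, by way of $\Ext(M_{2^\infty})$, is an idea of N.~C.~Phillips (see \cite[Proposition~4.2]{FaHa} and \cite{FH}). Lemma~\ref{L.shifts} is a concrete instance with a direct proof. The index count in that proof is the classical one behind the computation of $\Ext$ for matrix and UHF algebras (cf.\ \cite{Th} and \cite{PP}). The operators are limits of periodic weighted shifts, as studied by Bunce and Deddens (\cite{BD}), and their weights are modelled on Kakutani's example (see \cite{Hal}). The step that appears to be new is Lemma~\ref{L.double}, which removes the need for $\cO_2$ and for extension theory.

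We follow \cite{BYBHU} and \cite[\S 2]{FHS} for the logic of metric structures. Formulas are obtained from atomic ones by applying continuous functions and the quantifiers $\sup$ and $\inf$. For a \cstar-algebra the atomic formulas are norms of *-polynomials, and quantifiers range over bounded balls. For a unitary group the atomic formulas are norm distances between group words. Two tuples \emph{have the same type} if every formula takes the same value on both. A structure $C$ is \emph{countably homogeneous} if, whenever finite or countable tuples $\bar a$ and $\bar b$ have the same type, for each $c\in C$ there is $c'\in C$ such that $(\bar a,c)$ and $(\bar b,c')$ have the same type. To refute this it is enough to find a system of equations that has a solution with parameters $\bar a$ and has none with parameters $\bar b$. Such a system is a quantifier-free type.

By induction on formulas, the value of a formula is continuous in its arguments and invariant under automorphisms. This gives the only fact about types that we need (cf.\ \cite[Lemma~5]{FH}):
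\begin{itemize}
\item[$(*)$] If $\alpha_n$ are automorphisms of $C$ and $\alpha_n(\bar a)\to\bar b$ for finite tuples $\bar a$ and $\bar b$, then $\bar a$ and $\bar b$ have the same type.
\end{itemize}
We write $\Ad w(c)=wcw^*$. Elements $c$ and $c'$ of $Q$ are \emph{approximately unitarily equivalent} if $\Ad w_n(c)\to c'$ in norm for some unitaries $w_n\in Q$.

Realize $Q$ on $\ell^2(\bbN)$, with its standard basis $(e_k)$, and let $s\in Q$ be the image of the shift $e_k\mapsto e_{k+1}$. Then $s$ is unitary, and the Fredholm index is a homomorphism $\ind\colon U(Q)\to\bbZ$ on the unitary group with $\ind s=-1$. For a bounded function $f\colon\bbZ\to\bbC$, let $[f(k)]\in Q$ be the image of the diagonal operator $e_k\mapsto f(k)e_k$. The map $f\mapsto[f(k)]$ is a unital *-homomorphism, and
\begin{equation}\label{E.translate}
s^m[f(k)]s^{-m}=[f(k-m)]\qquad(m\geq0).
\end{equation}
Let $|\cdot|_3$ be the $3$-adic absolute value on $\bbZ$. Thus $|0|_3=0$, and $|k|_3=3^{-j}$ if $3^j$ is the largest power of $3$ dividing $k\neq0$. Set
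\[
a=\bigl[\,1+|k|_3\,\bigr],\qquad b=\bigl[\,1+|2k+1|_3\,\bigr].
\]
Both are self-adjoint with spectrum in the interval $[1,2]$.

\begin{lemma}\label{L.shifts}
The weighted shifts $sa$ and $sb$ are approximately unitarily equivalent in $Q$, but they are not unitarily equivalent in $Q$.
\end{lemma}

\begin{proof}
Let $N=3^n$ with $n\geq1$, and let $m=(N-1)/2$, so that
\begin{equation}\label{E.half}
2k+1=2(k-m)+N.
\end{equation}
Since $|2|_3=1$ and $|N|_3=1/N$, the numbers $|2k+1|_3$ and $|k-m|_3$ differ by at most $1/N$. By \eqref{E.translate},
\[
\|s^m(sa)s^{-m}-sb\|=\|s^mas^{-m}-b\|\leq 1/N.
\]
Letting $n\to\infty$ proves the first assertion.

Suppose that $x(sa)x^*=sb$ for a unitary $x\in Q$. Taking absolute values gives $xax^*=b$, and then $xsx^*=s$ because $b$ is invertible. Fix $N$ and $m$ as above. Choose a continuous function $\chi$ on $[1,2]$ that equals $1$ on $[1,1+1/N]$ and $0$ on $[1+3/N,2]$. For an integer $l$, the value $\chi(1+|l|_3)$ is $1$ if $N$ divides $l$ and $0$ otherwise. Hence $p=\chi(a)$ is the diagonal projection given by the multiples of $N$. By \eqref{E.half}, $N$ divides $2k+1$ if and only if it divides $k-m$, and so
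\[
xpx^*=\chi(b)=s^mps^{-m}.
\]
Thus the unitary $y=s^{-m}x$ commutes with both $p$ and $s$.

The projections $s^jps^{-j}$, for $0\leq j<N$, are given by the residue classes modulo $N$, so they are orthogonal and sum to $1$. They all commute with~$y$. The unitary $z=1+(y-1)p$ therefore satisfies
\[
\prod_{j=0}^{N-1}s^jzs^{-j}=\prod_{j=0}^{N-1}\bigl(1+(y-1)s^jps^{-j}\bigr)=y.
\]
Taking indices, we get $N\ind z=\ind y=m+\ind x$, that is,
\[
2\ind x-1=N(2\ind z-1).
\]
The odd integer $2\ind x-1$ is then divisible by every power of $3$, which is impossible.
\end{proof}

Lemma~\ref{L.shifts} concerns a relation between two elements. Placing them in opposite corners of a matrix turns it into a property of one element.

\begin{lemma}\label{L.double}
There are approximately unitarily equivalent elements $t$ and $t'$ of $Q$, of norm at most $5$, such that
\begin{enumerate}
\item[(i)] $\sigma t\sigma^*=-t$ for some self-adjoint unitary $\sigma\in Q$, and
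\item[(ii)] no unitary $x\in Q$ satisfies $xt'x^*=-t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work in $M_2(Q)$, which is isomorphic to $Q$. Let
\[
t=\begin{pmatrix}3+sa&0\\0&-3-sa\end{pmatrix},\quad
t'=\begin{pmatrix}3+sa&0\\0&-3-sb\end{pmatrix},\quad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The norm bound and (i) are clear. Applying Lemma~\ref{L.shifts} in the lower corner shows that $t$ and $t'$ are approximately unitarily equivalent.

Suppose that $xt'x^*=-t'$ for a unitary $x$. Then $x$ anticommutes with $\re t'$. Since $\|sa\|$ and $\|sb\|$ are at most $2$, the upper corner of $\re t'$ is $\geq1$ and its lower corner is $\leq-1$. Applying the sign function to $\re t'$, we see that $x$ anticommutes with $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Hence $x=\left(\begin{smallmatrix}0&x_2\\x_1&0\end{smallmatrix}\right)$ for unitaries $x_1$ and $x_2$ in $Q$. The lower corner of the equation $xt'x^*=-t'$ now reads $x_1(3+sa)x_1^*=3+sb$, contrary to Lemma~\ref{L.shifts}.
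\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The elements $t$ and $t'$ of Lemma~\ref{L.double} have the same type by $(*)$. The equations
\[
x^*x=xx^*=1,\qquad xt+tx=0
\]
have the solution $x=\sigma$. By Lemma~\ref{L.double}~(ii), they have no solution when $t$ is replaced by $t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
With $t$, $t'$ and $\sigma$ as in Lemma~\ref{L.double}, put
\[
u=\exp(\tfrac i2\re t),\qquad v=\exp(\tfrac i2\im t),
\]
and define $u'$ and $v'$ from $t'$ in the same way. These four unitaries are connected to $1$, so they lie in $U_0(Q)$. So does $\sigma$, because $\sigma^2=1$.

Choose unitaries $w_n\in Q$ with $\Ad w_n(t)\to t'$. Whatever the index of~$w_n$, the map $\Ad w_n$ restricts to an isometric automorphism of $U_0(Q)$. Since $\Ad w_n(u)\to u'$ and $\Ad w_n(v)\to v'$, the pairs $(u,v)$ and $(u',v')$ have the same type in $U_0(Q)$ by $(*)$.

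By Lemma~\ref{L.double}~(i), the equations
\[
xux^{-1}=u^{-1},\qquad xvx^{-1}=v^{-1}
\]
have the solution $x=\sigma$. Suppose that a unitary $x$ solves them with $(u',v')$ in place of $(u,v)$. As $\|t'\|/2\leq5/2<\pi$, taking principal logarithms gives
\[
x(\re t')x^*=-\re t',\qquad x(\im t')x^*=-\im t'.
\]
Then $xt'x^*=-t'$, contrary to Lemma~\ref{L.double}~(ii).
\end{proof}

The last proof applies without change to the full unitary group $U(Q)$.

We end with a comment on the choice of weights. Since $|2k+1|_3=|k+\frac12|_3$, the weights of $sb$ are those of $sa$ translated by the $3$-adic integer $-\frac12$. Translation by an ordinary integer $m$ is implemented by $s^m$, which has index $-m$. The integers are dense in the $3$-adic integers, so no formula distinguishes $sa$ from $sb$. A unitary carrying one to the other, however, would have to have index $\frac12$.

\end{document}
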